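\documentclass{article}
\usepackage{amsmath,amssymb,url,tikz}

\def\hull{\mathop{\rm hull}\nolimits}
\def\sp{\mathop{\rm sp}\nolimits}
\def\st{\textsc{Stretch}}
\def\tw{\textsc{Twang}}
\def\fm{\textsc{ForwardMove}}
\def\sweep{\textsc{Sweep}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\algbox}[2]{\begin{center}\fbox{\begin{minipage}{0.94\linewidth}
\centerline{#1}\vspace{1mm}\hrule\vspace{2mm}\small #2\end{minipage}}\end{center}}

\title{Connecting Polygonizations via a Single Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Damian, Flatland, O'Rourke and Ramaswami proved that any two
polygonizations of $n$ planar points are joined by $O(n^2)$ moves built
from ``stretches'' and ``twangs''. We give a simpler proof, in which one
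angular sweep carries every polygonization to the same star-shaped polygon.
The sweep spends at most one move per point, so the bound drops to $2n-2$.
Collinear points are allowed.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane, not all on one line. A
\emph{polygonization} of $S$ is a simple polygon whose vertex set is $S$;
vertices of angle $\pi$ are permitted. The problem of generating random
polygons~\cite{ah,zssm} leads one to look for moves that connect all the
polygonizations of $S$. Damian, Flatland, O'Rourke and Ramaswami~\cite{dfor}
found such moves by letting the polygon touch itself for a while.

\begin{definition}
\emph{A \emph{polygonal wrap} of $S$ is a closed walk with vertices in $S$
that visits every point of $S$, has no point of $S$ in the interior of an
edge, and can be made simple by an arbitrarily small perturbation. A point
visited more than once is in \emph{double contact}.}
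\end{definition}

Their two atomic moves, the \emph{stretch} and the \emph{twang}, act on
wraps. A \emph{forward move} is a stretch followed by twangs that lead back
to a polygonization, and a \emph{reverse move} undoes a forward move. The
main theorem of~\cite{dfor} says that these moves connect the space of
polygonizations, with diameter $O(n^2)$. We reprove the theorem for the same
moves, with diameter at most $2n-2$.

Van Leeuwen and Schoone~\cite{ls} had earlier shown that $O(n^3)$ edge
exchanges untangle any tour, but the tours along the way cross themselves.
Natural moves that change two or three edges and preserve simplicity do not
connect all polygonizations; see~\cite{hhh,e}. For stretches and twangs, the
only earlier proof we know is that of~\cite{dfor}. It develops an algorithm
that empties one pocket of the polygon into the others, repeats it until one
pocket is left, and then sorts that pocket by angle. Emptying the pockets
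costs it $\Theta(n^2)$ moves in the worst case.

Our observation is that the pockets can be ignored. The sorting step
of~\cite{dfor}, which attaches the next point in angular order to the end of
a growing path, can be run on an arbitrary polygonization, provided that it
sorts \emph{all} the points, including those on the hull. Sorting about a
generic point of a hull edge also removes the ties. Besides the sorting step,
we owe to~\cite{dfor} the idea of confining twangs to a convex hull, the
perimeter argument for termination, and the way to reverse a move. We prove
everything we use.

Section~\ref{sec:moves} recalls the moves and checks that they are well
defined. The new argument is Section~\ref{sec:sweep}.
Section~\ref{sec:reverse} expresses reverse moves by atomic ones,
Section~\ref{sec:diam} states the theorem, and Section~\ref{sec:open} lists
what remains open.

\subsection{Canonical Polygonization}

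By a \emph{corner} of a convex set we mean an extreme point. Fix a corner
$v_0$ of $\hull(S)$, let $z$ be the next point of $S$ along the hull
boundary, and let $L$ be the line through $z$ and $v_0$. Choose a point $o$
in the interior of the segment $zv_0$ so that $L$ is the only line through
$o$ containing two points of $S$. Label the points of $S$ off $L$ as
$v_1,\ldots,v_k$, by increasing angle $\angle v_0ov_i$. The \emph{canonical
polygonization} $P_c$ follows the path $zv_0v_1\cdots v_k$ and then returns
to $z$ through the remaining points of $L$, if any, in their order along $L$.

\section{Polygonal Transformations}\label{sec:moves}

The operations in this section are those of~\cite{dfor}. We always draw a
wrap together with its perturbation, as in~\cite{cex}: the copies of an edge
are parallel \emph{strands}, and the visits to a point are disjoint arcs in a
small disk about it. A visit $abc$ to $b$ is \emph{straight} if
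$\angle abc=\pi$, and a \emph{hairpin} if $a=c$. The arc of a nonstraight
visit cuts its disk into a \emph{convex side}, of angle less than $\pi$, and
a \emph{reflex side}. Such a visit is \emph{free} if no other visit lies on
its convex side. Triangles $\triangle abc$ are closed.

\subsection{Stretches and Twangs}

For noncollinear $a,b,c$, let $H$ be the convex hull of $a$, $c$ and the
points of $S\setminus\{b\}$ in $\triangle abc$. Let $\sp(abc)$ be the path
from $a$ to $c$ along the side of $H$ facing $b$, with every point of $S$ on
it counted as a vertex. For a hairpin, $\sp(aba)$ is the single vertex $a$.

\paragraph{\tw.}
If $b$ is in double contact and the visit $abc$ is free, then $\tw(abc)$
replaces $abc$ by $\sp(abc)$.

An edge that enters $\triangle abc$ cannot cross $ab$ or $bc$, and cannot end
at $b$ because the visit is free. So its part in the triangle lies in $H$.
Thus the region between $abc$ and $\sp(abc)$ is \emph{empty}: no other strand
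enters it. The twang slides the walk across this region, and the result is
again a wrap. (The path $\sp(abc)$ is the shortest noncrossing path in
$\triangle abc$, which is how it is introduced in~\cite{dfor}.)

\paragraph{\st.}
A point $v\in S$ \emph{sees} an interior point $x$ of an edge $e=pq$ if the
segment $vx$ meets the wrap only at $v$ and $x$. In that case $\st(e,v)$
replaces $e$ (its strand nearest to $v$, if there are several) by $\sp(pxv)$
followed by $\sp(vxq)$.

No edge crosses $e$ or $vx$, so as before the region between $e$ and the new
path is empty, and the result is a wrap. (In~\cite{dfor} the same path is
reached by splitting $x$ into two nearby pseudovertices and twanging both.)

\medskip
The sweep relies on one property of these paths.

\begin{lemma}[Confinement]\label{lem:conf}
If $a,b,c$ lie in a convex set $K$, then every inner vertex of $\sp(abc)$
lies in $K$ and is not a corner of $K$.
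\end{lemma}
\begin{pf}
Such a vertex is a point of $\triangle abc$ other than $a$, $b$ and $c$.
\end{pf}

\subsection{Twang Cascades and Forward Moves}

A \emph{twang cascade} performs twangs, in any order, until none is possible.

\begin{lemma}\label{lem:casc}
Every twang cascade is finite and ends in a polygonization.
\end{lemma}
\begin{pf}
Each twang shortens the wrap, and only finitely many closed walks on $S$ are
shorter than a given one. So the cascade ends.

At the end, every visit to a point of double contact is straight. Otherwise,
among the nonstraight visits to that point, one with a minimal convex side
would be free. Suppose a point of double contact remains. Two visits to it
are straight and do not cross, so they run along one line. Follow their two
strands in either direction. At the next point of $S$ they either join in a
hairpin or belong to different visits, which are again straight. Hence they
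eventually join at both ends, and the whole wrap lies on a line, contrary to
our assumption on $S$. So each point is visited once, and the wrap is a
simple polygon.
\end{pf}

\algbox{$\fm(P,e,v)$}{
Requirements: $P$ is a polygonization whose visit $uvw$ to $v$ is not
straight, and $v$ sees an interior point $x$ of $e$ from its reflex
side.\\[1mm]
1. $\st(e,v)$.\\
2. $\tw(uvw)$, applied to the old visit to $v$.\\
3. Run a twang cascade.}

Step~2 is possible because the new visit to $v$ lies on the reflex side of
the old one. By Lemma~\ref{lem:casc} the outcome is a polygonization.

The algorithms of~\cite{dfor} always choose $v$ off the hull, and so never
twang a hull point. The definition of the move has no such restriction, and
we make use of this freedom. For example, if $d$ is inside $\triangle abc$,
then $\fm(P,ad,b)$ takes $P=(a,d,b,c)$ through the wrap $(a,b,d,b,c)$ to
$(a,b,d,c)$.

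\section{Sweeping to the Canonical Polygonization}\label{sec:sweep}

The algorithm lays down the edges of $P_c$ one at a time.

\algbox{$\sweep(P)$ Algorithm}{
1. If $zv_0$ is not an edge of $P$:\\
\hspace*{2em}Let $e$ be the edge at $z$ that makes the smaller angle with
$zv_0$.\\
\hspace*{2em}$P\leftarrow\fm(P,e,v_0)$.\\
2. For $i=1,\ldots,k$:\\
\hspace*{2em}Let $e=v_{i-1}q$ be the edge of $P$ that continues the path
$zv_0\cdots v_{i-1}$.\\
\hspace*{2em}If $q\ne v_i$, then $P\leftarrow\fm(P,e,v_i)$.}

In each move, $x$ will be the point where $e$ crosses a line $\ell$ through
the vertex $v$ being moved, and both neighbors of $v$ will lie strictly on
one side of $\ell$. Then $v$ is not straight and $vx$ leaves $v$ on its
reflex side, so the move is legal as soon as $v$ sees $x$. We treat the loop
first.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.72,font=\small]
\foreach \dx in {0,8.2}{
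\begin{scope}[xshift=\dx cm]
  \fill[black!10] (0,1.167)--(0,3)--(3.4,2.6)--(3,0)--cycle;
  \draw[dashed] (0,0)--(0,3.8) node[right]{$\ell$};
  \draw[very thick] (3,0)--(-3,0)--(-3,1.2)--(-1,1);
  \foreach \pt in {(3,0),(-3,0),(-3,1.2),(-1,1),(0,3),(2.6,1.6),(0.9,1.9),(3.4,2.6)}
     {\fill \pt circle (2.5pt);}
  \draw[fill=white] (0,0) circle (2.5pt);
  \node[below] at (0,0) {$o$};
  \node[below] at (3,0) {$z$};
  \node[below] at (-3,0) {$v_0$};
  \node[below] at (-1,1) {$v_{i-1}$};
  \node[above left] at (0,3) {$v_i$};
  \node[below] at (2.6,1.6) {$q$};
  \node at (1.9,0.9) {$K$};
\end{scope}}
\draw (-1,1)--(2.6,1.6)--(0.9,1.9)--(0,3)--(3.4,2.6)--(3,0);
\draw[fill=white] (0,1.167) circle (2.5pt);
\node[above left] at (0,1.167) {$x$};
\node at (0,-1) {(a)};
\begin{scope}[xshift=8.2cm]
  \draw[very thick] (-1,1)--(0,3);
  \draw (0,3)--(0.9,1.9)--(2.6,1.6)--(3.4,2.6)--(3,0);
  \node at (0,-1) {(b)};
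\end{scope}
\end{tikzpicture}
\caption{Iteration $i$, (a) before and (b) after the move. The cascade stays
in the shaded set $K$ and leaves the heavy path alone.}\label{fig:step}
\end{figure}

\begin{lemma}\label{lem:step}
If $P$ contains the path $zv_0\cdots v_{i-1}$, then iteration $i$ is legal
and yields a polygonization containing the path $zv_0\cdots v_i$.
\end{lemma}
\begin{pf}
Assume $q\neq v_i$, and let $\ell$ be the line through $o$ and $v_i$
(Fig.~\ref{fig:step}). The points $v_0,\ldots,v_{i-1}$ lie strictly on one
side of $\ell$. All other points of $S$ except $v_i$ lie strictly on the
other side; call them \emph{ahead}. They include $z$, $q$ and both neighbors
$u,w$ of $v_i$. Therefore $P$ meets $\ell$ in just three points: $v_i$, $o$,
and an interior point $x$ of $e$. Since $o$ is on the hull boundary, it is
not between the other two. So $v_i$ sees $x$, and the move is legal.

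The triangle $\triangle v_{i-1}xv_i$ lies in the wedge
$\angle v_{i-1}ov_i$, which contains no points of $S$ but $v_{i-1}$ and
$v_i$. So the stretch creates the edge $v_{i-1}v_i$. The wrap now consists of
the path $\gamma=zv_0\cdots v_i$ and a walk $T$ from $v_i$ back to $z$.

Let $K$ be the convex hull of $x$, $v_i$ and the points ahead. The points
$v_0,\ldots,v_{i-1}$ are outside $K$. The points $v_i$ and $z$ are corners of
$K$, being ends of its intersections with the supporting lines $\ell$ and
$L$. By Lemma~\ref{lem:conf}, \emph{a path $\sp(abc)$ with $a,b,c\in K$ stays
in $K$ and has no inner vertex on $\gamma$.}

This applies to $\sp(v_ixq)$, inserted by the stretch, and to $\sp(uv_iw)$,
which removes the old visit to $v_i$. So when the cascade begins, $T$ lies in
$K$ and each point of $\gamma$ is visited once. While this holds, any twang
is at an inner vertex of $T$ and has $a,b,c\in K$, so it holds after the
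twang as well. Thus the cascade never changes $\gamma$.
\end{pf}

Step~1 is the same move, with $\ell$ almost equal to $L$.

\begin{lemma}\label{lem:base}
Step~1 is legal and yields a polygonization with the edge $zv_0$.
\end{lemma}
\begin{pf}
Assume $zv_0$ is not an edge. Then the neighbors $u,w$ of $v_0$ are off $L$,
and so is the far end $q$ of $e=zq$. Turn $L$ slightly about $v_0$, to a line
$\ell$ that strictly separates $v_1,\ldots,v_k$ from the points of
$S\setminus\{v_0\}$ on $L$. Then $e$ crosses $\ell$ at a point $x$, and
$\triangle zxv_0$ contains no points of $S$ but $z$ and $v_0$. An edge
crossing $v_0x$ would enter this triangle and have to end at $z$, against the
choice of $e$. So $v_0$ sees $x$, the move is legal, and the stretch creates
the edge $zv_0$. The triangles $\triangle v_0xq$ and $\triangle uv_0w$ meet
$L$ only at $v_0$. Hence $z$ and $v_0$ are each visited once when the cascade
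begins.

By Lemma~\ref{lem:conf} with $K=\hull(S)$, the corner $v_0$ gains no second
visit and is never twanged. So a visit to $z$ that is adjacent to $v_0$ stays
adjacent to it for as long as that visit exists. Suppose $\tw(abc)$ creates a
new visit to $z$. Since $z$ is on the supporting line $L$, the path
$\sp(abc)$ must be the segment $ac$, lying in $L$. One of its ends is $v_0$,
the only point of $S$ on $L$ to that side of $z$. Thus every visit to $z$ is
adjacent to $v_0$ throughout the cascade, and $zv_0$ is an edge at the end.
\end{pf}

\section{Reverse Moves}\label{sec:reverse}

A reverse move leads from $P'$ to $P$ whenever a forward move leads from $P$
to $P'$. Following~\cite{dfor}, we check that it too can be carried out by
stretches and twangs. As there, restoring a twanged hairpin counts as a
stretch of an edge of length zero.

\begin{lemma}\label{lem:rev}
Every stretch and every twang can be undone by stretches and twangs.
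\end{lemma}
\begin{pf}
Suppose that a subpath of a wrap and the segment joining its ends bound an
empty simple polygon, that no point of $S$ is interior to the segment, and
that all inner vertices of the subpath are in double contact. Then twangs can
\emph{retract} the subpath to the segment. Indeed, triangulate the polygon.
Some triangle has two sides on the subpath. The visit between these sides is
free, and twanging it cuts off exactly that triangle. Repeat with the
remaining triangles.

To undo $\st(e,v)$, retract the new path to $e$. Its inner vertices are in
double contact because they have kept their earlier visits.

To undo $\tw(abc)$ with $a\ne c$, write $\sp(abc)=y_0y_1\cdots y_m$. The
empty region between the two paths is the union of the triangles
$\triangle by_{j-1}y_j$. So $b$ sees $y_0y_1$, and $\st(y_0y_1,b)$ produces
the path $aby_1\cdots y_m$. If $m>1$, retract $by_1\cdots y_m$ to $bc$; its
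inner vertices have also kept their earlier visits.
\end{pf}

\section{Connectivity and Diameter of Polygonization Space}\label{sec:diam}

\begin{theorem}
Let $S$ be a set of $n$ points in the plane, not all collinear. Any
polygonization of $S$ can be transformed into any other by at most $n-1$
forward moves followed by at most $n-1$ reverse moves, each a finite sequence
of stretches and twangs. Hence the space of polygonizations is connected, and
its diameter is at most $2n-2$ moves, in particular $O(n^2)$.
\end{theorem}
\begin{pf}
By Lemmas~\ref{lem:base} and~\ref{lem:step}, \sweep\ uses at most
$k+1\le n-1$ forward moves and ends with a polygonization containing
$zv_0\cdots v_k$. The remaining points lie on $L$, all to one side of $z$.
No edge passes over a point, so they are visited in order, and the
polygonization is $P_c$. Given $P_1$ and $P_2$, sweep $P_1$ to $P_c$ and then
undo the sweep of $P_2$, using Lemma~\ref{lem:rev}.
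\end{pf}

\section{Open Problems}\label{sec:open}

The theorem answers the question in~\cite{dfor} of whether the number of
moves can be reduced. We do not know whether a linear number is ever
necessary, since one cascade can change many edges. Two other questions
from~\cite{dfor} are not settled here: whether the number of twangs in a
cascade is polynomially bounded, and whether forward moves alone connect the
space. For the latter, it would now suffice to reach every polygonization
from the star-shaped polygon $P_c$.

\begin{thebibliography}{9}

\bibitem{ah}
T.~Auer and M.~Held.
Heuristics for the generation of random polygons.
In \emph{Proc. 8th Canad. Conf. Comput. Geom.}, pages 38--43, 1996.

\bibitem{cex}
H.-C. Chang, J.~Erickson, and C.~Xu.
Detecting weakly simple polygons.
In \emph{Proc. 26th ACM-SIAM Sympos. Discrete Algorithms}, 2015.
arXiv:1407.3340.

\bibitem{dfor}
M.~Damian, R.~Flatland, J.~O'Rourke, and S.~Ramaswami.
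Connecting polygonizations via stretches and twangs.
arXiv:0709.1942, 2007 (the version followed here).
Also in \emph{Proc. 25th STACS}, pages 217--228, 2008, and
\emph{Theory Comput. Syst.}, 47, 2010.

\bibitem{e}
D.~Eppstein.
Non-crossing Hamiltonian paths and cycles in output-polynomial time.
arXiv:2303.00147, 2023.

\bibitem{hhh}
C.~Hernando, M.~E. Houle, and F.~Hurtado.
On local transformation of polygons with visibility properties.
\emph{Theoret. Comput. Sci.}, 289:919--937, 2002.

\bibitem{ls}
J.~van Leeuwen and A.~A. Schoone.
Untangling a travelling salesman tour in the plane.
In \emph{Proc. 7th Conf. Graphtheoretic Concepts Comput. Sci.},
pages 87--98, 1982.

\bibitem{zssm}
C.~Zhu, G.~Sundaram, J.~Snoeyink, and J.~S.~B. Mitchell.
Generating random polygons with given vertices.
\emph{Comput. Geom. Theory Appl.}, 6:277--290, 1996.

\end{thebibliography}

\end{document}
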